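\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\detlb}{detlb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Discrepancy of algebraic sets via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adibelli and Tomon proved that any $n$ points in a real Euclidean space have a red-blue coloring in which all algebraic sets of dimension at most $D$ and degree at most $k$ have discrepancy $O(n^{\frac12-\frac1{2(D+1)}-\eps})$, where $\eps=\Omega(D^{-2}\binom{D+1+k}{k}^{-1})$. We give a short proof of this theorem, with the same order of $\eps$. Two applications of one partitioning lemma produce two points that few of the sets tell apart, and Hadamard's inequality turns this into a bound on determinants. Working with determinants also removes the logarithmic loss from their lower bound for hyperplanes.
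\end{abstract}

\section{Introduction}

Discrepancy theory asks for two-colorings of a finite set that are nearly balanced on many subsets at once. For a finite set $X$ and a family of ranges $\mathcal R$, the \emph{discrepancy} is
$$\disc(X,\mathcal R)=\min_{\chi:X\to\{-1,1\}}\ \max_{R\in\mathcal R}\left|\sum_{x\in R\cap X}\chi(x)\right|.$$
For $n$ points and half-spaces in $\R^d$, its largest value is of order $n^{\frac12-\frac1{2d}}$, by results of Alexander \cite{Al} and Matou\v{s}ek \cite{Mat95}. Ranges of lower dimension can behave better. For lines in the plane, Chazelle and Lvov \cite{ChL} found the answer to be $n^{1/6}$, up to logarithmic factors.

This note concerns the family $\mathcal A_{D,k}$ of affine algebraic sets of dimension at most $D$ and degree at most $k$, in an ambient space of any dimension. As in \cite{AT}, dimension and degree are taken over $\C$; see Section~\ref{sect:ag}.

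\subsection{Upper bounds}

The shatter function bound of Matou\v{s}ek, Welzl and Wernisch \cite{MWW} gives the exponent $\frac12-\frac1{2(D+1)}$ for $\mathcal A_{D,k}$. The main theorem of Adibelli and Tomon \cite{AT} says that this exponent is never optimal. We prove it in the following explicit form.

\begin{theorem}\label{thm:upper}
Let $D$ and $k$ be positive integers, let $L=\binom{D+1+k}{k}$, and let $\eps=\frac{1}{3(D+1)^2L}$. Then every set $X\subset\R^N$ of $n$ points satisfies
$$\disc(X,\mathcal A_{D,k})=O_{D,k}\left(n^{\frac12-\frac1{2(D+1)}-\eps}\right).$$
\end{theorem}

The proof in \cite{AT} is an induction on $D$. It builds a tree of polynomial partitions, tracks the points that land on a partitioning surface at each level, sorts the incidences into four classes, and estimates the factorization norm of each class. We keep one of its key ideas: on a small set of points, all but a few varieties can be traded for varieties of lower dimension. We also use a variant of its projection step. The tree, the induction and the four classes are not needed, for two reasons.

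First, by a general theorem of Matou\v{s}ek \cite{Mat13}, it is enough to bound determinants of square incidence matrices. For this we only have to find \emph{one pair} of points that few of the sets tell apart, so we only need \emph{one cell} of a partition. Second, once the sets are thickened slightly, the points can be replaced by small balls, and then the partitioning surface has measure zero and can be ignored.

Both steps have precedents. Repeatedly removing a pair with few crossings is the strategy of Chazelle and Welzl \cite{CW}, which was applied to discrepancy in \cite{MWW}. Perturbing points off the partitioning surface appears in the work of Agarwal, Matou\v{s}ek and Sharir \cite{AMS} and of Rubin \cite{Rubin}. Our Lemma~\ref{lem:cluster} is an easy one-cell relative of the partition theorems in these two papers and in \cite{MP,TY}.

The proof of Theorem~\ref{thm:upper} is given in Section~\ref{sect:upper}. For hyperplanes, a separate argument in \cite{AT} gives better numerical exponents in small dimensions, such as $2/7$ in $\R^3$. We do not reprove those.

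\subsection{Lower bounds}

Let $\mathcal H_d$ be the family of hyperplanes in $\R^d$. The next bound was proved in \cite{AT} with an additional factor $1/\log n$.

\begin{theorem}\label{thm:lower}
For every $d\geq2$ and $n\geq 1$, some set $X\subset\R^d$ of $n$ points satisfies
$$\disc(X,\mathcal H_d)=\Omega_d\left(n^{\frac12-\frac1{d+1}}\right).$$
\end{theorem}

Here the construction and the Fourier computation are those of \cite{AT}, and only the final step changes. The proof is in Section~\ref{sect:lower}, which is independent of Section~\ref{sect:upper}.

\section{Preliminaries}

The \emph{trace} of a set $V$ on $S$ is $V\cap S$. We say that $V$ \emph{splits} $S$ if this trace is neither empty nor all of $S$.

\subsection{Discrepancy}

The \emph{incidence matrix} of a finite family $\mathcal F$ on $X$ has a row for each $V\in\mathcal F$ and a column for each $x\in X$, with entry $1$ if $x\in V$ and $0$ otherwise. For this matrix $M$, write
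$$\herdisc(M)=\max_{Y\subset X}\disc(Y,\mathcal F)\qquad\text{and}\qquad\detlb(M)=\max_{j}\max_B|\det B|^{1/j},$$
where $B$ runs over the $j\times j$ submatrices of $M$. The first inequality below is due to Lov\'asz, Spencer and Vesztergombi \cite{LSV}, and the second to Matou\v{s}ek \cite{Mat13}.

\begin{theorem}\label{thm:det}
If $M$ is the incidence matrix of $m$ sets on $n\geq2$ points, then
$$\tfrac12\detlb(M)\leq\herdisc(M)\leq O\left(\log(mn)\sqrt{\log n}\right)\cdot\detlb(M).$$
\end{theorem}

\subsection{Polynomial partitioning}

For a real polynomial $f$ in $d$ variables, let $Z(f)$ be its real zero set. The \emph{cells} of $f$ are the connected components of $\R^d\setminus Z(f)$. We use the partitioning theorem of Guth and Katz \cite{GK} in its form for measures \cite{Guth}, with the standard bounds on the number of cells \cite{Warren} and on crossings \cite{BB} (see also \cite[Lemma 4.3]{AMS}).

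\begin{theorem}\label{thm:partition}
For every $d\geq1$ there is $C=C(d)$ with the following property. Let $\mu$ be an absolutely continuous measure on $\R^d$ of total mass $n$, and let $T$ be a positive integer. Then some non-zero real polynomial $f$ of degree at most $T$ has at most $CT^d$ cells, each of measure at most $Cn/T^d$. Moreover, for every non-zero real polynomial $h$, the set $Z(h)$ meets $O_{d,\deg h}(T^{d-1})$ of these cells.
\end{theorem}

\section{Upper bound --- Algebraic sets}\label{sect:upper}

In this section, we prove Theorem~\ref{thm:upper}. Implied constants depend only on $D$ and $k$.

\subsection{Algebraic geometry preliminaries}\label{sect:ag}

An \emph{algebraic set} is the common zero set in $\C^N$ of some complex polynomials. Its dimension is the largest dimension of an irreducible component, and its degree is the sum of the degrees of all components. We do not require the members of $\mathcal A_{D,k}$ to be defined over $\R$. We need three standard facts; see \cite{Heintz}, and \cite{Mum} for the agreement of Euclidean and Zariski closures in (ii).

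\begin{enumerate}
\item[(i)] \textbf{(B\'ezout)} We have $\deg(V\cap W)\leq\deg V\cdot\deg W$. If $V$ is irreducible and $V\not\subset W$, then $\dim(V\cap W)<\dim V$.
\item[(ii)] \textbf{(linear images)} If $\pi$ is linear, then the Euclidean closure of $\pi(V)$ is an algebraic set of dimension at most $\dim V$ and degree at most $\deg V$.
\item[(iii)] \textbf{(equations)} An algebraic set of degree at most $k$ is the common zero set of some polynomials of degree at most $k$.
\end{enumerate}

\begin{lemma}[Projection lemma]\label{lem:proj}
Let $D\geq0$, and let $X\subset\R^N$ and $\mathcal V\subset\mathcal A_{D,k}$ be finite. There are a linear map $\pi:\R^N\to\R^{D+1}$ and non-zero complex polynomials $P_V$ of degree at most $k$ such that, for all $x\in X$ and $V\in\mathcal V$,
$$x\in V\iff P_V(\pi x)=0.$$
\end{lemma}

\begin{proof}
Let $K$ be the Zariski closure of $\{\lambda(v-x):\lambda\in\C,\ v\in V\in\mathcal V,\ x\in X\}$. This is a cone of dimension at most $D+1$. Choose real linear forms $\pi_1,\dots,\pi_{D+1}$ in turn, so that $\pi_j$ does not vanish identically on any positive-dimensional component of $K\cap\{\pi_1=\dots=\pi_{j-1}=0\}$. Let $\pi=(\pi_1,\dots,\pi_{D+1})$, extended to $\C^N$. Then $K\cap\ker\pi$ is a finite cone, so it has no non-zero vector. By compactness, there is $c>0$ with $\|\pi u\|\geq c\|u\|$ for all $u\in K$.

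If $x\in X\setminus V$, then $\|\pi v-\pi x\|\geq c\|v-x\|$ is bounded away from zero for $v\in V$. Hence $\pi x$ lies outside the closure of $\pi(V)$. By (ii) and (iii), this closure is a proper subset of $\C^{D+1}$ defined by polynomials of degree at most $k$. A generic linear combination of them serves as $P_V$.
\end{proof}

\begin{corollary}\label{cor:traces}
The members of $\mathcal A_{D,k}$ have at most $(s+1)^{L-1}$ different traces on a set $S\subset\R^N$ of $s$ points, where $L=\binom{D+1+k}{k}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:proj} to one set $V$ for each trace. Each $x\in S$ gives a functional $P\mapsto P(\pi x)$ on the $L$-dimensional space of polynomials of degree at most $k$. The span of the functionals of $V\cap S$ annihilates $P_V$. So it has dimension at most $L-1$, and it contains no functional of a point of $S\setminus V$. Therefore $V\cap S$ is determined by at most $L-1$ of its points.
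\end{proof}

\subsection{Discrepancy with respect to algebraic sets}

The following lemma is the only place where we partition space.

\begin{lemma}[Cluster lemma]\label{lem:cluster}
Let $D\geq0$, let $X\subset\R^N$ have $n$ points, and let $V_1,\dots,V_m\in\mathcal A_{D,k}$, with repetitions allowed. For every integer $1\leq s\leq n$, some $s$-element set $S\subset X$ is split by only $O(m(s/n)^{1/(D+1)})$ of the sets $V_i$.
\end{lemma}

\begin{proof}
Put $d=D+1$ and apply Lemma~\ref{lem:proj}. For small $\delta>0$, the real polynomial $h_i=|P_{V_i}|^2-\delta$ on $\R^d$ is negative at $\pi x$ for $x\in X\cap V_i$, and positive at $\pi x$ for $x\in X\setminus V_i$. Its degree is at most $2k$. For each $x\in X$, take a ball $B_x$ around $\pi x$ on which no $h_i$ changes sign. Let $\mu$ be the sum of the uniform probability measures on these $n$ balls.

Apply Theorem~\ref{thm:partition} to $\mu$ with $T=\lfloor(n/(2Cs))^{1/d}\rfloor$. (If $T=0$, then $s/n=\Omega(1)$ and any $S$ will do.) The set $Z(f)$ has measure zero, and the cells of measure less than $s$ have total measure at most $CT^ds\leq n/2$. Hence at least $T^d/(2C)$ cells have measure at least $s$. Each $Z(h_i)$ meets $O(T^{d-1})$ cells. By averaging, some cell $\omega$ with $\mu(\omega)\geq s$ is met by only $O(m/T)=O(m(s/n)^{1/d})$ of the sets $Z(h_i)$.

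Since $\mu(\omega)\geq s$, we can choose a set $S$ of $s$ points $x$ whose balls $B_x$ meet $\omega$. If $Z(h_i)$ misses $\omega$, then $h_i$ has constant sign on $\omega$. It then has the same sign on all of these balls, so $V_i$ does not split $S$.
\end{proof}

Now fix $D,k\geq1$, and set
$$\eta=\frac1{(D+1)^2L}\qquad\text{and}\qquad\alpha=\frac1{D+1}+\eta<1.$$
Call an algebraic set \emph{basic} if it is an irreducible $D$-dimensional member of $\mathcal A_{D,k}$, or if it belongs to $\mathcal A_{D-1,k^2}$. Among $t$ points, the cluster lemma with $s=2$ gives a pair split by an $O(t^{-1/(D+1)})$ fraction of any given sets. For distinct basic sets, we do better by using the lemma twice.

\begin{lemma}[Pair lemma]\label{lem:pair}
Let $Y\subset\R^N$ have $t\geq2$ points, and let $\mathcal V$ be a family of $m\geq t$ distinct basic sets. Then some pair of points of $Y$ is split by only $O(mt^{-\alpha})$ members of $\mathcal V$.
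\end{lemma}

\begin{proof}
Let $\beta=\frac{D}{(D+1)L}$ and $s=\lceil t^\beta\rceil$, so that $2\leq s\leq t$. As $\mathcal V\subset\mathcal A_{D,k^2}$, the cluster lemma gives an $s$-element set $S\subset Y$ that is split by $m'=O(m(s/t)^{1/(D+1)})$ members of $\mathcal V$. Discard the other members, since they split no pair in $S$.

Group the remaining $D$-dimensional sets by their trace on $S$. By Corollary~\ref{cor:traces}, there are $O(s^{L-1})$ groups. In each group, set one member $W$ aside, and replace every other member $V$ by $V\cap W$. This does not change the trace on $S$. As $V$ and $W$ are distinct, irreducible and of dimension $D$, we have $V\cap W\in\mathcal A_{D-1,k^2}$ by (i).

Apart from the sets put aside, we now have a list of at most $m'$ members of $\mathcal A_{D-1,k^2}$. The cluster lemma, applied to $S$ in dimension $D-1$, gives a pair in $S$ that is split by $O(m's^{-1/D})$ of them. The number of members of $\mathcal V$ that split this pair is therefore
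$$O\left(s^{L-1}+m\,t^{-\frac1{D+1}}s^{-\frac1{D(D+1)}}\right)=O\left(t^{1-\frac1{D+1}-\beta}+m\,t^{-\frac1{D+1}-\eta}\right).$$
This is $O(mt^{-\alpha})$, because $\beta\geq\eta$ and $t\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $n\geq 2$. Pick one basic set for each trace that basic sets leave on $X$, and let $M$ be the incidence matrix. It has $n^{O(1)}$ rows, by Corollary~\ref{cor:traces} applied to $\mathcal A_{D,k^2}$.

Let $B$ be an $m\times m$ submatrix of $M$. For $t=m,m-1,\dots,2$, apply the pair lemma to the $t$ columns of $B$ that have not yet been changed. Two of them differ in at most $Amt^{-\alpha}$ entries, where $A=A(D,k)\geq1$. Replace one of the two by their difference. This preserves the determinant, and the new column has squared length at most $Amt^{-\alpha}$. The one column left unchanged at the end has squared length at most $m$. By Hadamard's inequality and $m!\geq(m/e)^m$,
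$$(\det B)^2\leq\prod_{t=1}^m Amt^{-\alpha}=\frac{(Am)^m}{(m!)^\alpha}\leq\left(eA\,m^{1-\alpha}\right)^m.$$
Since $m\leq n$, we get $\detlb(M)=O(n^{(1-\alpha)/2})$. By Theorem~\ref{thm:det}, there is a coloring of $X$ in which every basic set has discrepancy
$$O\left(n^{\frac12-\frac1{2(D+1)}-\frac\eta2}(\log n)^{3/2}\right)=O\left(n^{\frac12-\frac1{2(D+1)}-\eps}\right),$$
as $\eps=\eta/3$.

The same coloring works for every $V\in\mathcal A_{D,k}$. Let $V_1,\dots,V_q$ be the $D$-dimensional components of $V$, so $q\leq k$, and let $V_0$ be the union of the other components. Then
$$\mathbf 1_V=\mathbf 1_{V_0}+\sum_{i=1}^q\left(\mathbf 1_{V_i}-\mathbf 1_{V_i\cap(V_0\cup\dots\cup V_{i-1})}\right).$$
The right-hand side involves at most $2k+1$ sets, and all of them are basic by (i).
\end{proof}

\section{Lower bound --- Hyperplanes}\label{sect:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
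Let $r=d-1$, $m=\lfloor n^{1/(d+1)}\rfloor$ and $p=m^2$. Put $I=\{0,\dots,m-1\}$ and $Q=I^r\times\{0,\dots,p-1\}\subset\R^d$, so that $|Q|\leq n$. Let $M$ be the incidence matrix of the sets
$$R_{a,b}=\{(x,y)\in Q:y\equiv\langle a,x\rangle+b\pmod p\},\qquad(a,b)\in Q.$$
Since $0\leq\langle a,x\rangle+b<dp$, each $R_{a,b}$ is the union of the traces of $d$ parallel hyperplanes.

Write $e_p(z)=e^{2\pi iz/p}$ and $B_s=(e_p(suv))_{u,v\in I}$ for $s\in\mathbb Z/p\mathbb Z$. For any $g:I^r\to\C$, the matrix $M$ maps the function $g(x)e_p(sy)$ to $(B_s^{\otimes r}g)(a)e_p(sb)$. Thus $M$ is unitarily equivalent to $\bigoplus_sB_s^{\otimes r}$.

Choose $s$ uniformly at random, and then let $\lambda$ be a uniformly random eigenvalue of $B_s^*B_s/m$, counted with multiplicity. Then $\mathbb E\lambda=1$, and
$$\mathbb E\lambda^2=m^{-3}\,\mathbb E\tr\left((B_s^*B_s)^2\right)=m^{-3}\,\#\{(u,u',v,v')\in I^4:p\mid(u-u')(v-v')\}\leq2,$$
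because $|(u-u')(v-v')|<p$. The Paley--Zygmund inequality gives $\mathbb P(\lambda\geq1/2)\geq1/8$. By Jensen's inequality, the average over $s$ of $\mathbb P(\lambda\geq1/2\mid s)^r$ is at least $8^{-r}$. Hence at least $j=\lceil8^{-r}|Q|\rceil$ singular values of $M$ are at least $(m/2)^{r/2}$.

By the Cauchy--Binet formula, the sum of the squares of the $j\times j$ minors of $M$ is the $j$-th elementary symmetric function of the squared singular values. It is therefore at least $(m/2)^{rj}$. There are $\binom{|Q|}{j}^2\leq(e8^r)^{2j}$ such minors, so
$$\detlb(M)\geq\frac{(m/2)^{r/2}}{e8^r}=\Omega_d\left(n^{\frac12-\frac1{d+1}}\right).$$
By Theorem~\ref{thm:det}, some $Y\subset Q$ has discrepancy at least $\detlb(M)/2$ with respect to the sets $R_{a,b}$. So it has discrepancy at least $\detlb(M)/(2d)$ with respect to the finitely many hyperplanes that make up these sets. To obtain $X$, add $n-|Y|$ points that lie on none of these hyperplanes.
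\end{proof}

\end{document}
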